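\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\epsilon}
\begin{document}

\begin{center}
{\Large\bf Inert Doublet Dark Matter above the $W$ threshold\\ with an additional scalar singlet}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the inert doublet model with a real singlet that mixes with the Higgs
boson. Earlier analyses found that the inert scalar $H$ cannot be all of the dark
matter for masses between $m_W$ and several hundred GeV. We show that the lower
part of this range is open. The two Higgs bosons can interfere so that scattering
on nuclei vanishes while annihilation to $WW$ and $ZZ$ nearly cancels. For every
mass $m_W\le m_H\le105$ GeV we construct a potential for which standard freeze-out
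gives $\Omega h^2=0.120$, the tree-level spin independent cross section is zero,
the inert vacuum is the global minimum and perturbative unitarity holds. The result
follows from explicit inequalities, without a parameter scan. These models predict
$R_{\gamma\gamma}\simeq0.87$--$0.91$, within $2\sigma$ of the ATLAS value but about
$2.3$--$2.8\sigma$ below that of CMS. We also derive a lower bound on the present
annihilation rate above the top threshold that holds for any singlet couplings.
\end{abstract}

\section{Introduction}

The 125 GeV boson found at the LHC behaves like the Standard Model (SM) Higgs, with
an inclusive signal strength $0.990^{+0.053}_{-0.051}$ in the latest ATLAS
combination \cite{atlas}. The SM nevertheless has no candidate for dark matter
(DM), whose density is $\Omega h^2=0.120\pm0.001$ \cite{planck}. The Inert Doublet
Model (IDM) \cite{idm} supplies one: the lightest component $H$ of a second doublet
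that is odd under a $Z_2$ symmetry.

Above the $W$ threshold, $H$ normally annihilates too efficiently. Lopez Honorez
and Yaguna \cite{lhy} showed that Higgs exchange can cancel the gauge contact
diagram and restore the relic density, up to $m_H\simeq120$ GeV for the observed
Higgs mass. Solutions above $m_W$ were also found with two active doublets before
the Higgs discovery \cite{idm2}. In the IDM, the coupling needed for the
cancellation gives a nucleon cross section four orders of magnitude above the LZ
limit \cite{lz}. With couplings allowed by LZ, gamma-ray data exclude $H$ as all of
the DM from this threshold region up to 225 GeV, even in a modified cosmology
\cite{kination}. Proposals to fill the ``desert'' above $m_W$ have used late decays
\cite{borah}, a second DM component \cite{multi} or kination \cite{kination}.

Dutta Banik and Majumdar \cite{dbm} added to the IDM a real singlet that mixes with
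the Higgs. They found viable DM for $m_1/2<m_H<m_W$, where $m_1=125$ GeV, and
concluded that single component DM is excluded above $m_W$. A later scan of a
version with an extra parity, by Khojali et al.\ \cite{khojali}, found the same
window and nothing further below 620 GeV. The vacuum structure of that version was
studied in \cite{engeln}.

In this work we show that the model of \cite{dbm} has thermal solutions for all
$m_W\le m_H\le105$ GeV, with no further fields and standard cosmology. We combine
two known ideas: the cancellation of \cite{lhy}, and the direct detection blind
spot of two scalar mediators \cite{blind,khojali}. What is new, to our knowledge,
is that both can hold at once, that the cancellation survives the thermal average,
and that the required potential is absolutely stable. As in \cite{dbm,khojali,lhy},
we work at tree level, keeping also the usual loop-induced Higgs couplings to gluons
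and, for $R_{\gamma\gamma}$, to photons.

Section~2 gives the model and its constraints, and Sec.~3 the relic density,
annihilation and diphoton formulae. The solutions are constructed in Sec.~4.
Section~5 treats direct and indirect detection, and Sec.~6 is a summary. Auxiliary
inequalities are derived in Appendix~A.

\section{The Model}
\subsection{Scalar Sector}

The scalars are the Higgs doublet $\Phi_1$, the $Z_2$-odd doublet $\Phi_2$ with
components $H,A,H^\pm$, and a $Z_2$-even real singlet $S=v_s+\chi$. We write
$m\equiv m_H$, take $m_A=m_{H^\pm}\equiv M>m$, and define
\be
X_1=|\Phi_1|^2-\frac{v^2}{2},\quad X_2=|\Phi_2|^2,\quad
\phi_1=\frac{X_1}{v}\cos\alpha-\chi\sin\alpha,\quad
\phi_2=\frac{X_1}{v}\sin\alpha+\chi\cos\alpha .
\ee
We use the potential
\begin{align}
V={}&\sum_{i=1,2}\Big(\tfrac12m_i^2\phi_i^2+g_i\phi_iX_2\Big)
+(m^2+\rho_2'\chi^2)X_2+\lambda_2X_2^2+\rho_2X_1\chi^2+\tfrac14\rho_4\chi^4\nonumber\\
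&+\frac{2(M^2-m^2)}{v^2}\Big[|\Phi_1|^2|\Phi_2|^2-({\rm Re}\,\Phi_1^\dagger\Phi_2)^2\Big].
\label{V}
\end{align}
It is a special case of the potential of \cite{dbm}, with $v_s$ chosen to remove
the term linear in $S$. To linear order $\phi_i$ is the mass eigenstate $h_i$, of
mass $m_i$. Its $h_iHH$ vertex is $-ig_i$, and its couplings to SM particles are
scaled by $c_1=\cos\alpha$ or $c_2=\sin\alpha$. The usual quartic couplings are
\be
\lambda_1=\frac{c_1^2m_1^2+c_2^2m_2^2}{2v^2},\qquad
\lambda_3+\lambda_4+\lambda_5=\frac{c_1g_1+c_2g_2}{v},\qquad
\lambda_4=\lambda_5=-\frac{M^2-m^2}{v^2}.
\label{lam}
\ee
We take $v=246.2$, $m_W=80.4$, $m_Z=91.2$ and $m_t=172.5$, all in GeV.

Higgs exchange between an $HH$ pair and SM fermions or gauge bosons enters only
through
\be
P(s)=\sum_{i=1,2}\frac{v\,c_ig_i}{s-m_i^2}.
\ee
Scattering on nuclei measures $P(0)$, whereas annihilation measures $P(s)$ near
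$s=4m^2$. With two poles these values are independent. We impose $P(0)=0$, that is
$vc_1g_1=-\kappa m_1^2$ and $vc_2g_2=\kappa m_2^2$ for some $\kappa$. Then
\be
P(s)=\frac{\kappa\,s\,(m_2^2-m_1^2)}{(s-m_1^2)(s-m_2^2)} .
\label{P}
\ee

\subsection{Constraints}
\begin{itemize}
\item {\bf Vacuum stability.} The point $X_1=X_2=\chi=0$ must be the global minimum
of $V$.
\item {\bf Perturbative unitarity.} The eigenvalues of the scalar quartic
scattering matrix must be smaller than $8\pi$ in modulus \cite{khojali}.
\item {\bf LEP and precision data.} We shall have $m\ge m_W$ and $M\ge300$ GeV, so
inert pairs are beyond LEP and $h_1\to HH$ is closed. For $m_A=m_{H^\pm}$ the inert
scalars give $\Delta T=0$ and $\Delta S\simeq-0.02$. The singlet mixing used below
adds about $0.01$ or less in modulus to each.
\item {\bf Relic density.} $H$ alone must give $\Omega h^2=0.120$.
\item {\bf Diphoton rate.} The measured values are
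$R_{\gamma\gamma}=1.04^{+0.10}_{-0.09}$ (ATLAS) and $1.12\pm0.09$ (CMS) \cite{gaga}.
\item {\bf Direct detection.} LZ requires
$\sigma_{\rm SI}\lesssim3\times10^{-48}$ cm$^2$ near 100 GeV \cite{lz}.
\end{itemize}

\section{Dark matter}
\subsection{Relic density}

With $x=m/T$, the yield $Y$ obeys \cite{gg}
\be
\frac{dY}{dx}=-\sqrt{\frac{\pi}{45}}\,\frac{M_{\rm Pl}\,m\,g_*^{1/2}}{x^2}\,
\langle\sigma{\rm v}\rangle\,(Y^2-Y_{\rm eq}^2),\qquad
\Omega h^2=2.744\times10^8\,\frac{mY_\infty}{\rm GeV}.
\ee
Coannihilation is suppressed by $e^{-(M-m)/T}<e^{-55}$ in our solutions and is
dropped.

We need a sufficient condition for overabundance. Dropping $Y_{\rm eq}^2$ gives an
upper bound on $d(1/Y)/dx$, which we integrate from $x=22$, where
$Y\ge Y_{\rm eq}$. For $T<5$ GeV one has $g_*^{1/2}\le9.2$ and $h_{\rm eff}\le85$
\cite{eos}, so $Y_{\rm eq}(22)\ge5.32\times10^{-11}$. For $m_W\le m\le105$ GeV, in
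GeV units,
\be
\frac1{mY_\infty}\le2.34\times10^8+1.35\times10^{18}\,\bar\sigma,\qquad
\bar\sigma\equiv22\int_{22}^\infty\frac{\langle\sigma{\rm v}\rangle}{x^2}\,dx .
\ee
Hence
\be
\bar\sigma\le1.5\times10^{-9}\ {\rm GeV}^{-2}\quad\Longrightarrow\quad\Omega h^2>0.121 .
\label{crit}
\ee

Put $s=4m^2(1+\eps)$ and $1+\eps=(1+y)^2$. Let
$W(\eps)=(1+\eps)\,\sigma{\rm v}$, where ${\rm v}$ is the relative velocity in the
centre of mass frame. Appendix~A shows that, for nondecreasing $f\ge0$,
\be
W\le(1+\eps)^{3/2}f(y)\quad\Longrightarrow\quad\bar\sigma\le\langle f\rangle .
\label{avg}
\ee
Here $\langle\cdot\rangle$ is the average over a Gamma distribution in $y$ of shape
$3/2$ and rate $40.25/\tau$, with $\tau$ uniform on $(0,1)$. Its moments are
\be
\langle y^n\rangle=\frac{\Gamma(n+3/2)}{\Gamma(3/2)\,(n+1)\,40.25^{\,n}} .
\ee
Expanding in $y$ gives
\be
\langle(1+\eps)^{3/2}\eps^n\rangle\le1.06,\ \ 0.04315,\ \ 0.00402,\ \ 1.275\times10^{-4}
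\quad(n=0,1,2,4),\qquad\langle4y^2\rangle\le0.0556^2 .
\label{mom}
\ee
In the norm $\|f\|^2=\langle(1+\eps)^{3/2}f^2\rangle$ this means $\|1\|\le1.03$,
$\|\eps\|\le0.0634$ and $\|\eps^2\|\le0.0113$.

\subsection{Annihilation cross section}

{\bf Gauge bosons.} The contact, $s$-channel and inert exchange diagrams for
$V=W,Z$ sum to $(2m_V^2/v^2)\,a$, where \cite{lhy}
\be
a=(1+P)\,\varepsilon_3\!\cdot\!\varepsilon_4
+\frac{2(p_1\!\cdot\!\varepsilon_3)(p_2\!\cdot\!\varepsilon_4)}{t-M^2}
+\frac{2(p_2\!\cdot\!\varepsilon_3)(p_1\!\cdot\!\varepsilon_4)}{u-M^2}.
\label{amp}
\ee
Let $E=\sqrt s/2$, and let $q=m\sqrt\eps$ and $k$ be the initial and final momenta.
Define
\be
B=\frac{k^2}{E^2},\quad Q=3-2B+3B^2,\quad D=M^2+k^2+q^2,\quad
u_V=\frac{4k^2(1+B)}{DQ},\quad t_V=\frac{4m_V^2B}{DQ},
\ee
with $u_V=t_V=0$ for a closed channel. Summing over polarizations (Appendix~A),
\be
W_V\le\xi_V\frac{E^4\sqrt B\,Q}{8\pi v^4m^2}
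\left\{\Big[|1+P-u_V|^2+2t_V^2\Big]^{1/2}+\sqrt6\,\frac{m^2}{M^2}\,\eps\right\}^2 ,
\label{WV}
\ee
where $\xi_W=1$ and $\xi_Z=1/2$. Equality holds at $\eps=0$. Since
$\sqrt B(1-B)Q\le16/(9\sqrt3)$, the prefactor is at most $\omega_V\,w\,(1+\eps)^3$,
with
\be
w=2.388\times10^{-7}\Big(\frac{m}{100\ {\rm GeV}}\Big)^4{\rm GeV}^{-2},
\qquad\omega_W=0.72,\quad\omega_Z=0.28 .
\label{w}
\ee
The gauge bosons are taken on shell, but we use this maximal prefactor even where
a channel is closed.

The rate is small if $1+P$ stays small across the thermal distribution. The second
pole makes this possible. For $\kappa=(m_2-m_1)/(m_2+m_1)$, Eq.~(\ref{P}) gives
\be
1+P(s)=\frac{(s-m_1m_2)^2}{(s-m_1^2)(s-m_2^2)} .
\label{double}
\ee
For $m_1m_2=4m^2$ the blind spot thus comes with a \emph{double} zero at threshold,
whereas the IDM has only a simple zero. Our solutions are modelled on this case.

{\bf Light fermions and gluons.} These channels give
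$\sigma{\rm v}=2|P|^2\Gamma_\ell/(v^2\sqrt s)$ \cite{cline}, where $\Gamma_\ell$ is
the corresponding width of an SM Higgs of mass $\sqrt s$. At 210 GeV the $b\bar b$,
$gg$, $\tau\tau$ and $c\bar c$ contributions to $10^5\,\Gamma_\ell/\sqrt s$ are
about $1.7$, $0.75$, $0.21$ and $0.09$. Between 160 and 282 GeV the SM widths
\cite{denner} satisfy
$\Gamma_\ell/\sqrt s\le2.8\times10^{-5}\max(1,\sqrt s/210\ {\rm GeV})$. For
$m\le105$ GeV and $\eps\le0.8$, therefore,
\be
W_\ell\le0.924\times10^{-9}\,|P|^2(1+\eps)^{3/2}\ {\rm GeV}^{-2}.
\label{Wl}
\ee

{\bf Higgs pairs.} Here $W_h=\beta_h\overline{|{\cal M}|^2}/(64\pi m^2)$, where
$\beta_h$ is the Higgs velocity and the bar is an angular average. For $\rho_2=0$,
Eq.~(\ref{V}) gives the cubic vertices $3m_1^2c_1^3/v$ for $h_1^3$ and
$c_1^2c_2(2m_1^2+m_2^2)/v$ for $h_1^2h_2$. Adding the contact and $H$ exchange
diagrams,
\be
-{\cal M}=\frac{c_1^2}{v^2}(s+2m_1^2)P(s)+2\rho_2'c_2^2
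+g_1^2\Big(\frac1{t-m^2}+\frac1{u-m^2}\Big).
\label{hh}
\ee
A nonzero $\rho_2$ adds $2\rho_2(3c_2^2P-2P_2)$, where $P_2$ is the $h_2$ term
of $P$.

We use real propagators away from the $h_2$ pole. The width $\Gamma(h_2\to HH)$
describes elastic rescattering of the initial pair. By unitarity, its absorptive
part multiplies the whole tree amplitude and does not fill in a zero. For $\eps>1$
we use a Breit--Wigner propagator.

\subsection{Modification of $R_{\gamma\gamma}$}

The $h_1H^+H^-$ coupling is $g_1+2c_1(M^2-m^2)/v$. The $W$ and top loops sum to
$-6.49$, and the scalar loop function is $F_0\simeq0.34$ for $M\ge300$ GeV. Since
$h_1$ has no new decay modes,
\be
R_{\gamma\gamma}\simeq\cos^2\alpha\left[1-\frac{F_0}{6.49}
\Big(1-\frac{m^2}{M^2}+\frac{g_1v}{2c_1M^2}\Big)\right]^2 .
\label{R}
\ee

\section{Analysis of the region $m_W\le m_H\le105$ GeV}

Let $\mu=m_1^2/4m^2$. Take $M$ from Table~\ref{tab} and consider the one-parameter
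family
\be
\begin{gathered}
m_2=3.2\,m,\qquad g_2=3m_2,\qquad
\kappa=p\,\frac{1.56(1-\mu)}{2.56-\mu},\qquad
\sin\alpha=\frac{\kappa m_2}{3v},\qquad g_1=-\frac{\kappa m_1^2}{v\cos\alpha},\\
\lambda_2=2.25,\qquad\rho_2'=2.56,\qquad\rho_2=0,\qquad\rho_4=0.1,\qquad
0\le p\le p_*\equiv1-u_W(0),
\end{gathered}
\label{fam}
\ee
where $u_W(0)$ is evaluated at $\eps=0$. Every member has $P(0)=0$ and
$P(4m^2)=-p$. Also $\kappa\le0.457$, $\sin\alpha\le0.208$ and $|g_1|<30$ GeV. Our
main result is the following.

\medskip\noindent
\emph{For every $m\in[m_W,105\ {\rm GeV}]$, all members of the family (\ref{fam})
have an absolutely stable inert vacuum, satisfy perturbative unitarity and have
$\sigma_{\rm SI}=0$ at tree level. At least one member has $\Omega h^2=0.120$.}

\medskip
{\bf Vacuum stability.} We have $m^2+\rho_2'\chi^2=(m+1.6\chi)^2-m_2\chi$ and
$\chi=c_1\phi_2-c_2\phi_1$. Put $\tilde g_1=g_1+m_2c_2$ and
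$\tilde g_2=g_2-m_2c_1$. The second line of Eq.~(\ref{V}) is nonnegative by the
Cauchy--Schwarz inequality, and the first line equals
\be
\frac12\sum_i\Big(m_i\phi_i+\frac{\tilde g_iX_2}{m_i}\Big)^2+(m+1.6\chi)^2X_2
+\Big(\lambda_2-\sum_i\frac{\tilde g_i^2}{2m_i^2}\Big)X_2^2+\frac{\rho_4}4\chi^4 .
\ee
Since $|\tilde g_1|\le70$ GeV and $0<\tilde g_2\le2.022\,m_2$, we have
$\sum_i\tilde g_i^2/2m_i^2<0.16+2.05<\lambda_2$. So $V\ge0$, with equality only at
the inert vacuum. This covers all field directions, including charge breaking ones.

{\bf Unitarity.} Equation~(\ref{lam}) gives $\lambda_1<1/6$,
$0\le\lambda_3+\lambda_4+\lambda_5<0.74$, $|\lambda_{4,5}|<4.3$ and
$\lambda_3<9.4$. The scattering matrix in the gauge singlet, $Z_2$-even channel has
nonnegative entries, with
\be
\begin{pmatrix}6\lambda_1&2\lambda_3+\lambda_4&0\\
2\lambda_3+\lambda_4&6\lambda_2&2\rho_2'\\0&2\rho_2'&3\rho_4\end{pmatrix}
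\le\begin{pmatrix}1&14.4&0\\14.4&13.5&5.12\\0&5.12&0.3\end{pmatrix}
\quad\text{entrywise.}
\ee
Its eigenvalues are below $24<8\pi$ in modulus, because
$24-13.5>14.4^2/23+5.12^2/23.7$. The remaining eigenvalues are
$\lambda_3\pm\lambda_4$, $\lambda_3\pm\lambda_5$,
$\lambda_3+2\lambda_4\pm3\lambda_5$,
$\lambda_1+\lambda_2\pm[(\lambda_1-\lambda_2)^2+\lambda_{4,5}^2]^{1/2}$,
$2\rho_2$ and $2\rho_2'$. All are below 14 in modulus.

{\bf Energy dependence of $P$.} With $d=1/(1-\mu)$ and $\eta=25/39$,
\be
P=-pF,\qquad F=\frac{1+\eps}{(1+d\eps)(1-\eta\eps)} .
\ee
Partial fractions give
\be
F-1=(1+\eta-d)\,\eps+\frac{\eps^2}{d+\eta}
\left[\frac{\eta^2(1+\eta)}{1-\eta\eps}+\frac{d^2(d-1)}{1+d\eps}\right].
\ee
The function $F$ increases with $m$, so it is largest at 105 GeV, where $d=1.5487$.
There the coefficient of $\eps^2$ is convex in $\eps$, and equals $0.909$ at
$\eps=0$ and $0.901$ at $\eps=0.8$.

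For a lower bound put $n_-=\max(0,d-1-\eta)$. Since $n_-\le d$, the numerator of
$1-F$ obeys $\eps(d-1-\eta-\eta d\eps)\le n_-\eps(1-\eta\eps)$. Thus for
$\eps\le0.8$,
\be
-\frac{n_-\eps}{1+d\eps}\le F-1\le0.093\,\eps+0.91\,\eps^2 .
\label{F}
\ee
On this range $1+d\eps\ge(1+\eps)^{5/4}$, and so
\be
(1+\eps)^{3/2}\Big(\frac{\eps}{1+d\eps}\Big)^2\le\frac{\eps^2}{1+\eps}\le4y^2 .
\label{neg}
\ee

{\bf The member $p=p_*$ is overabundant.} Consider a mass interval $[m_a,m_b]$ of
Table~\ref{tab}. Let $\zeta=m_b^2/M^2$, and evaluate $n_-$ at $m_a$ and $w$ at
$m_b$, where each is largest. Put $\Delta_V=u_W(0)-u_V(0)$, so that $\Delta_W=0$.
Appendix~A gives, for $\eps\le0.8$,
\begin{gather}
0\le u_V(\eps)-u_V(0)\le\tfrac{19}8\zeta\eps,\qquad
0\le\Delta_Z\le\min\Big\{u_W(0)\big|_{m_b},\ \frac{2.7(m_Z^2-m_W^2)}{M^2}\Big\},
\label{drift}\\
t_V\le t_{0V}+t_{1V}\eps,\qquad
(t_{0V},t_{1V})=\frac{3m_V^2}{2M^2}\,(B_b,\,1-B_b),\qquad
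B_b=\max\Big(0,1-\frac{m_V^2}{m_b^2}\Big).
\label{tV}
\end{gather}
At $p=p_*$ we have $1+P-u_V=\Delta_V-p(F-1)-[u_V(\eps)-u_V(0)]$. Hence
\be
-\big(0.093+\tfrac{19}8\zeta\big)\eps-0.91\,\eps^2\ \le\ 1+P-u_V\ \le\
\Delta_V+\frac{n_-\eps}{1+d\eps}.
\ee
The square of the middle expression is at most the sum of the squares of the two
bounds. We insert this in Eqs.~(\ref{WV}) and (\ref{w}), and apply
Eqs.~(\ref{avg}), (\ref{mom}), (\ref{neg}) and Minkowski's inequality. The
contribution of $\eps\le0.8$ satisfies
\be
\bar\sigma_{VV}\le w\Big[\sqrt{{\cal U}+{\cal L}+{\cal T}}+0.156\,\zeta\Big]^2,
\label{master}
\ee
where
\begin{gather}
{\cal U}=\sum_V\omega_V(1.03\,\Delta_V+0.0556\,n_-)^2,\qquad
{\cal L}=(0.0162+0.151\,\zeta)^2,\nonumber\\
{\cal T}=2\sum_V\omega_V\big(1.06\,t_{0V}^2+0.0863\,t_{0V}t_{1V}+0.00402\,t_{1V}^2\big).
\end{gather}

For the light channels, Eq.~(\ref{mom}) gives
$\langle(1+0.093\eps+0.91\eps^2)^2\rangle\le1.016$. Equation~(\ref{Wl}) then yields
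$\bar\sigma_\ell\le0.939\times10^{-9}p_*^2$ GeV$^{-2}$. We use $p_*\le1$ in general,
and $p_*\le0.977$ for $m\ge95$ GeV.

Higgs pairs and the whole region $\eps>0.8$, including the $h_2$ resonance, are
bounded in Appendix~A. We call their sum $\bar\sigma_{\rm rest}$.

\begin{table}[h]
\centering\small
\begin{tabular}{|c|c|cc|ccc|ccc|c|}
\hline
$m$ (GeV)&$M$ (GeV)&$n_-$&$\Delta_Z$&$10^4{\cal U}$&$10^4{\cal L}$&$10^4{\cal T}$
&$\bar\sigma_{VV}$&$\bar\sigma_\ell$&$\bar\sigma_{\rm rest}$&$\bar\sigma$\\
\hline
80.4--84&400&0.887&0.0057&26.1&5.3&1.1&0.49&0.94&0.01&1.44\\
84--90&400&0.600&0.0179&15.6&5.7&3.3&0.52&0.94&0.01&1.47\\
90--95&450&0.291&0.0240&6.6&5.3&3.9&0.43&0.94&0.04&1.41\\
95--100&450&0.123&0.0248&3.3&5.6&6.1&0.52&0.90&0.04&1.46\\
100--105&520&0&0.0186&1.1&5.0&4.8&0.46&0.90&0.13&1.49\\
\hline
85&300&0.536&0.0132&11.7&8.1&4.3&0.48&0.94&0.01&1.43\\
\hline
\end{tabular}
\caption{Upper bounds at $p=p_*$, each valid throughout the stated mass interval.
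Cross sections are in units of $10^{-9}$ GeV$^{-2}$. The last row is a benchmark
in which all quartic couplings are below $3.1$ in modulus.}
\label{tab}
\end{table}

Every row of Table~\ref{tab} satisfies Eq.~(\ref{crit}), so $\Omega h^2>0.121$ at
$p=p_*$. All our majorants are nondecreasing in $y$. The bound therefore also holds
if $H$ decouples kinetically after $x=22$ and is Maxwellian at a lower temperature
than the plasma.

{\bf The observed density is attained.} At $p=0$ the mixing and $P$ vanish, and the
annihilation rates are those of the IDM with $\lambda_3+\lambda_4+\lambda_5=0$.
That model is underabundant throughout our mass range \cite{lhy,kination,dbm}; for
example $\Omega h^2\sim10^{-3}$ at 100 GeV \cite{lhy}. Since $\Omega h^2$ is
continuous in $p$, it equals $0.120$ for some $p\in(0,p_*)$. This completes the
derivation.

{\bf LHC signals.} The inclusive signal strength is $\cos^2\alpha>0.95$, in
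agreement with \cite{atlas}. Along the family, Eq.~(\ref{R}) gives
\be
R_{\gamma\gamma}\simeq0.87\text{--}0.91 ,
\ee
with the lowest value at $m=105$ GeV. This is within $2\sigma$ of the inputs used
in the scans \cite{khojali,recent}, namely $1.09\pm0.12$ and the ATLAS value. It
is about $2.3$--$2.8\sigma$ below the CMS value. Most of the deficit is the
nondecoupling $H^\pm$ loop, which is also present in the light IDM with a heavy
charged scalar.

The second scalar has mass 257--336 GeV and is produced at no more than about 4\%
of the rate of an SM Higgs of that mass. Its width to $HH$ is
$9m_2\sqrt{1-4m^2/m_2^2}/32\pi=0.07\,m_2$, so only a few percent of its decays are
visible. We have not recast the LHC searches for $h_2$, $A$ or $H^\pm$.

\section{Direct and Indirect Detection}

The spin independent cross section of \cite{dbm} can be written as
\be
\sigma_{\rm SI}=\frac{f^2m_N^4\,P(0)^2}{4\pi v^4(m+m_N)^2}
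\simeq6\times10^{-44}\,P(0)^2\Big(\frac{100\ {\rm GeV}}{m}\Big)^2{\rm cm}^2,
\qquad f=0.3 .
\ee
With a single Higgs boson, $P(4m^2)\simeq-1$ forces
$P(0)\simeq4m^2/m_1^2-1\ge0.65$, which LZ excludes. In the family (\ref{fam}),
$P(0)=0$. At recoil momentum transfer, $|P|$ is at most of order $10^{-6}$.

LZ allows $|P(0)|\lesssim7\times10^{-3}$, so the two terms of $P(0)$ must cancel to
about 2\%. Loop corrections matter at this level, as they do in the IDM
\cite{loops}. We expect their main effect to be a shift in the values of $g_1$ and
$g_2$ at which the two cancellations occur, but we have not computed them. Present
annihilation is $s$-wave. We expect a rate near the thermal value, which is close
to the reach of dwarf galaxy searches \cite{fermi}.

It was noted in \cite{lhy} that the $t\bar t$ channel ends the cancellation in the
IDM. This can be made quantitative for any singlet couplings. At rest, the exchange
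terms in Eq.~(\ref{amp}) vanish for transverse polarizations, whatever $m_A$ and
$m_{H^\pm}$ are. With $\beta_j=(1-m_j^2/m^2)^{1/2}$,
\be
\sigma{\rm v}\ge|1+P|^2\sigma_T+|P|^2\sigma_t,\qquad
\sigma_T=\frac{2m_W^4\beta_W+m_Z^4\beta_Z}{8\pi v^4m^2},\qquad
\sigma_t=\frac{3m_t^2\beta_t^3}{4\pi v^4}.
\ee
Since $|1+P|+|P|\ge1$ even for complex $P$, the Cauchy--Schwarz inequality gives
\be
\sigma{\rm v}\ge\frac{\sigma_T\,\sigma_t}{\sigma_T+\sigma_t}.
\label{floor}
\ee
This holds at tree level for any potential and any number of $Z_2$-even singlets.

Between 180 and 300 GeV, $\sigma_T$ decreases and $\sigma_t$ increases. In units of
$10^{-8}$ GeV$^{-2}$, $\sigma_T\ge3.7,\,2.48,\,1.76$ at $m=200,\,250,\,300$ GeV,
and $\sigma_t\ge4.5,\,25,\,73$ at $m=180,\,200,\,250$ GeV. Hence
\be
\sigma{\rm v}\ge2.0\times10^{-25}\ {\rm cm^3/s}\qquad(180\le m\le300\ {\rm GeV}).
\ee
This is at least about twice the dwarf limit of \cite{fermi}, although more
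conservative analyses give weaker limits \cite{kination}. In this range $H$ is
disfavoured as all of the DM, independently of the singlet sector and of the
cosmological history.

Below the top threshold the rate can be much smaller. Take $m=150$ GeV, $M=500$ GeV,
$m_2^2=4.2\,m^2$, $g_2=m_2$, $\rho_2'=0$, $P(0)=0$ and
$P(4m^2)=u_W(0)-1=-0.867$. These imply $\sin\alpha=0.051$, and $\rho_2\simeq0.51$
cancels the $h_1h_1$ amplitude at rest. On completing the squares in $\phi_i$, the
$X_2\chi^2$ term drops out because $P(0)=0$. The vacuum is then the global minimum
for $\lambda_2=0.6$ and $\rho_4=2.5$.

With $\Gamma_\ell/\sqrt s\simeq4\times10^{-5}$, the $WW$, $ZZ$ and light channels
contribute $0.64$, $0.47$ and $1.0$ in units of $10^{-9}$ GeV$^{-2}$. The total is
$2.5\times10^{-26}$ cm$^3$/s, almost thirty times below the IDM minimum $\sigma_T$
at $P=0$. This point therefore evades the exclusion of \cite{kination}. The
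resonance lies inside the thermal distribution, however, so its abundance would
need a nonthermal source such as the late decays of \cite{borah}.

\section{Summary}

In the inert doublet model with a mixed real singlet, the $W$ threshold is not an
upper limit on the mass of light single component DM. For every mass from $m_W$ to
105 GeV we have given a family of potentials that contains a thermal relic with the
observed density. Each has a stable vacuum, satisfies perturbative unitarity and
gives no tree-level scattering on nuclei. This range was excluded in the analyses
of \cite{dbm,khojali}. Above the top threshold, Eq.~(\ref{floor}) limits what any
singlet sector can achieve.

The result is established at tree level and needs a tuning of about 2\% in $P(0)$.
Near 105 GeV the couplings approach the unitarity limit. We do not claim that
105 GeV is the largest possible thermal mass. The solutions predict a mostly
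invisible scalar near 300 GeV and a diphoton deficit of about 10\%. The deficit is
already in tension with CMS, and a measurement of $R_{\gamma\gamma}$ at the few
percent level would test them decisively.

\section*{Appendix A}

{\bf Polarization sum.} Let $\theta$ be the scattering angle, $z=\cos\theta$,
$\gamma=E/m_V$ and $r=2\gamma^2-1$. The two exchange denominators are
$-(D\mp2qkz)$. Define
\[
D'=D-\frac{4q^2k^2z^2}{D}\ge M^2,\qquad
\varrho=1-\frac{2k^2}{D}\in[-1,1],\qquad b=\frac{4\gamma^2k^2}{D}.
\]
For linear polarizations, the nonzero components of Eq.~(\ref{amp}) are
\begin{gather*}
a_{\perp\perp}=-(1+P),\qquad
a_{\parallel\parallel}=-(1+P)+\frac{4q^2\sin^2\theta}{D'},\\
|a_{\parallel L}|=|a_{L\parallel}|=\frac{4q^2\gamma|\varrho z|\sin\theta}{D'},\qquad
a_{LL}=r(1+P)-b-\frac{4q^2\gamma^2\varrho^2z^2}{D'} .
\end{gather*}
The terms containing $D'$ form a vector of length
$4q^2(\sin^2\theta+\gamma^2\varrho^2z^2)/D'\le4q^2\gamma^2/M^2$. The remaining
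vector has squared length
\[
2|1+P|^2+|r(1+P)-b|^2=(2+r^2)\big[\,|1+P-u_V|^2+2t_V^2\,\big].
\]
Now $2+r^2=\gamma^4Q$, $Q\ge8/3$ and
$W_V=\xi_Vm_V^4\sqrt B\;\overline{\sum|a|^2}/(8\pi v^4m^2)$. The triangle inequality
gives Eq.~(\ref{WV}). It also shows that the expression in braces there may be
replaced by $|1+P|+\sqrt6(k^2+q^2)/M^2$.

For the prefactor put $\delta=1/3-B\ge-2/3$. Then
\[
B(1-B)^2=\tfrac4{27}-\delta^2(1+\delta)\le\tfrac4{27}e^{-9\delta^2/4},\qquad
Q=\tfrac83+3\delta^2\le\tfrac83e^{9\delta^2/8},
\]
so $\sqrt B(1-B)Q\le16/(9\sqrt3)$.

{\bf Equations (\ref{drift}) and (\ref{tV}).} Write $u_V=m_V^2j(r)/D$ with
$j=r(r^2-1)/(r^2+2)$. For $r\ge1$ one has $2/3\le j'\le19/16$, and therefore
$m_V^2j\le19k^2/8$. It follows that
\[
\frac{du_V}{d\eps}=\frac{2m^2}{D^2}\big(j'D-m_V^2j\big)
\in\Big[0,\frac{19m^2}{8M^2}\Big]\qquad(\eps\le0.8,\ M\ge3.5\,m).
\]
At $\eps=0$, $u_V$ is the product of $4k^2/(M^2+k^2)$ and $(1+B)/Q$. Both factors
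increase with $m$ and decrease with $m_V$, because $B<0.42$. This gives
$0\le\Delta_Z\le u_W(0)|_{m_b}$. The other bound on $\Delta_Z$ follows from
$u_V=(m^2/D)\,4B(1+B)/Q$ and
\[
\frac{d}{dB}\,\frac{4B(1+B)}{Q}=\frac{4(3+6B-5B^2)}{Q^2}\le2.7 .
\]
Equation~(\ref{tV}) follows from $Q\ge8/3$ and $B\le B_b+(1-B_b)\eps$.

{\bf Thermal average.} The formula of \cite{gg} reads
\[
\langle\sigma{\rm v}\rangle=\frac{2x}{K_2(x)^2}\int_0^\infty
W\sqrt\eps\,K_1\big(2x\sqrt{1+\eps}\,\big)\,d\eps .
\]
We use the bounds
\[
K_1(z)\le\sqrt{\frac{\pi}{2z}}\,e^{-z}\Big(1+\frac3{8z}\Big),\quad
K_2(z)\ge\sqrt{\frac{\pi}{2z}}\,e^{-z}\Big(1+\frac{15}{8z}\Big),\quad
(1+y)^{7/2}\Big(1+\frac y2\Big)^{1/2}\le e^{15y/4}.
\]
If $W\le(1+y)^3f$, they bound $\langle\sigma{\rm v}\rangle$ by the mean of $f$ in a
Gamma distribution of shape $3/2$ and rate $2x-15/4$, times
\[
\Big(1+\frac3{16x}\Big)\Big(1+\frac{15}{8x}\Big)^{-2}\Big(1-\frac{15}{8x}\Big)^{-3/2}\le1
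\qquad(x\ge22).
\]
For $x=22/\tau$ the rate is at least $40.25/\tau$, which proves Eq.~(\ref{avg}).

The incomplete Gamma function bound
$\Gamma(\tfrac32,z)\le\sqrt z\,e^{-z}(1+1/2z)$ gives
\[
{\rm Prob}(y>y_0)\le\frac2{\sqrt{\pi z_0}}\Big(1+\frac1{2z_0}\Big)e^{-z_0},
\qquad z_0=40.25\,y_0 .
\]
The weights of $\eps>0.417,\ 0.55,\ 0.8$ and $1$ are thus at most
$2.04\times10^{-4}$, $2.0\times10^{-5}$, $3.4\times10^{-7}$ and
$1.7\times10^{-8}$.

{\bf Higgs pairs and the resonance.} Write $\hat W=W/(1+\eps)^{3/2}$, in
GeV$^{-2}$, and take $p=p_*$. If the $h_1h_1$ channel is open at $\eps\le1$, then
$2m^2\ge m_1^2$. The last term of Eq.~(\ref{hh}) is then at most
$2g_1^2/m_1^2<0.12$ in modulus. The second term is smaller than the first and has
the opposite sign. So $|{\cal M}|\le(s+2m_1^2)F/v^2+0.12$. There are four ranges.
\begin{itemize}
\item $\eps\le0.55$. The channel is open only for $m>100.4$ GeV and $\eps>0.417$.
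Here $|{\cal M}|\le2.31$, $\beta_h\le0.293$ and $\hat W_h\le4.6\times10^{-7}$. The
contribution to $\bar\sigma$ is at most $9.4\times10^{-11}$.
\item $0.55<\eps\le0.8$. The channel is open only for $m>93.1$ GeV. Here
$|{\cal M}|\le3.15$, $\beta_h\le0.462$ and $\hat W_h\le1.4\times10^{-6}$. The
contribution is at most $2.8\times10^{-11}$.
\item $0.8<\eps\le1$. Now $|P|\le2.2$, and all channels together have
$\hat W<10^{-5}$. The contribution is at most $3.4\times10^{-12}$.
\item $\eps>1$. The width of $h_2$ gives
$|P|\le\kappa[m_2/\Gamma_2+\mu/(2-\mu)]<7$. Gauge bosons, Higgs pairs, and fermions
(including top) with gluons each have
$\hat W<7\times10^{-5}[(1+\eps)/2]^{7/2}$. The power raises the weight of this
range by less than 20\%, so the contribution is below $4.5\times10^{-12}$.
\end{itemize}
Final states containing $h_2$ require $y>1.19$, which has weight below $10^{-20}$,
and are negligible. Adding the ranges that are open in each mass interval gives the
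column $\bar\sigma_{\rm rest}$ of Table~\ref{tab}.

\begin{thebibliography}{99}\small
\bibitem{atlas} ATLAS Collaboration, arXiv:2608.07332.
\bibitem{planck} Planck Collaboration, arXiv:1807.06209.
\bibitem{idm} N.~G.~Deshpande and E.~Ma, Phys.\ Rev.\ D 18 (1978) 2574;
R.~Barbieri, L.~J.~Hall and V.~S.~Rychkov, hep-ph/0603188; L.~Lopez Honorez,
E.~Nezri, J.~F.~Oliver and M.~H.~G.~Tytgat, hep-ph/0612275.
\bibitem{lhy} L.~Lopez Honorez and C.~E.~Yaguna, arXiv:1011.1411.
\bibitem{idm2} B.~Grzadkowski et al., arXiv:1012.4680.
\bibitem{lz} LZ Collaboration, arXiv:2410.17036.
\bibitem{kination} G.~B\'elanger, N.~Bernal, A.~Goudelis and A.~Pukhov,
arXiv:2512.15864.
\bibitem{borah} D.~Borah and A.~Gupta, arXiv:1706.05034.
\bibitem{multi} S.~Chakraborti, A.~Dutta Banik and R.~Islam, arXiv:1810.05595.
\bibitem{dbm} A.~Dutta Banik and D.~Majumdar, arXiv:1404.5840.
\bibitem{khojali} M.~O.~Khojali, A.~Abdalgabar, A.~Ahriche and A.~S.~Cornell,
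arXiv:2206.06211.
\bibitem{engeln} I.~Engeln, P.~Ferreira, M.~M\"uhlleitner, R.~Santos and
J.~Wittbrodt, arXiv:2004.05382.
\bibitem{blind} C.~Gross, O.~Lebedev and T.~Toma, arXiv:1708.02253; N.~F.~Bell,
G.~Busoni and I.~W.~Sanderson, arXiv:1710.10764.
\bibitem{gaga} ATLAS Collaboration, arXiv:2207.00348; CMS Collaboration,
arXiv:2103.06956.
\bibitem{gg} P.~Gondolo and G.~Gelmini, Nucl.\ Phys.\ B 360 (1991) 145.
\bibitem{eos} S.~Borsanyi et al., arXiv:1606.07494.
\bibitem{cline} J.~M.~Cline, K.~Kainulainen, P.~Scott and C.~Weniger,
arXiv:1306.4710.
\bibitem{denner} A.~Denner, S.~Heinemeyer, I.~Puljak, D.~Rebuzzi and M.~Spira,
arXiv:1107.5909.
\bibitem{recent} P.~Bandyopadhyay and D.~Ghosh, arXiv:2612.20619.
\bibitem{loops} M.~Klasen, C.~E.~Yaguna and J.~D.~Ruiz-\'Alvarez, arXiv:1302.1657;
T.~Abe and R.~Sato, arXiv:1501.04161.
\bibitem{fermi} Fermi-LAT Collaboration, arXiv:1503.02641.
\end{thebibliography}
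\end{document}
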